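# Plurifinely plurisubharmonic functions: sharp local structure, and weak does not imply strong

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Marzguioui and Wiegerinck proved that a bounded plurifinely plurisubharmonic function is plurifinely locally a difference of two plurisubharmonic functions. We determine exactly at which points it is locally a decreasing, or a uniform, limit of continuous plurisubharmonic functions. At the latter points the subtracted function can be made arbitrarily small. We then construct a bounded example in ℂ² for which these improvements fail. It shows that weak and strong plurifine plurisubharmonicity differ, which answers a question of El Kadiri, Fuglede and Wiegerinck. We also answer Questions 1 and 2 of El Marzguioui and Wiegerinck.

## 1. Introduction

The prefix $\mathcal F$ refers to the plurifine topology. Unqualified topological terms are Euclidean, and "psh" means plurisubharmonic.

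For compact $K\subset\mathbb C^n$, consider the restrictions to $K$ of finite continuous psh functions defined near $K$. Let $\mathcal S(K)$ be the set of their uniform limits, and $\mathcal P(K)$ the set of limits of decreasing sequences of them. Following [EFW], a function $f$ on an $\mathcal F$-open set is

- *weakly $\mathcal F$-psh* if it is $\mathcal F$-upper semicontinuous and, on every complex line, it is finely subharmonic or $\equiv-\infty$ on each fine component;
- *$\mathcal F$-cpsh* if every point has a compact $\mathcal F$-neighborhood $K$ with $f|_K\in\mathcal S(K)$;
- *strongly $\mathcal F$-psh* if it is the limit of a decreasing net of $\mathcal F$-cpsh functions.

We say that $f$ has the *Brelot property at $a$* if its restriction to some $\mathcal F$-neighborhood of $a$ is finite and continuous.

### Previous results

In one variable, weak and strong coincide and every finite finely subharmonic function has the Brelot property; see [EFW, §2]. In several variables the following was known.

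- El Marzguioui and Wiegerinck [EMW, Theorem 3.1] proved that a bounded weakly $\mathcal F$-psh function is $\mathcal F$-locally a difference of bounded psh functions. They obtained the Brelot property outside a pluripolar set. They asked whether continuity on compact $\mathcal F$-neighborhoods implies uniform psh approximation on those same sets (Question 1), and whether the Brelot property holds everywhere (Question 2).
- El Kadiri, Fuglede and Wiegerinck [EFW] made the representation uniform over bounded families and proved biholomorphic invariance. They showed that strong implies weak and asked about the converse.
- El Kadiri and Wiegerinck [EKW, §2] proved that a weakly $\mathcal F$-psh function is $\mathcal F$-cpsh outside some $\mathcal F$-closed pluripolar set. They too record the equality of weak and strong as open.

The survey [Wi] lists the Brelot property as unknown even for ordinary psh functions.

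### New results

**Theorem A.** *Let $f$ be weakly $\mathcal F$-psh on an $\mathcal F$-open set $\Omega\subset\mathbb C^n$, and let $a\in\Omega$.*

1. *We have $f|_K\in\mathcal P(K)$ for some compact $\mathcal F$-neighborhood $K$ of $a$ if and only if the restriction of $f$ to some $\mathcal F$-neighborhood of $a$ is upper semicontinuous.*
2. *We have $f|_K\in\mathcal S(K)$ for some compact $\mathcal F$-neighborhood $K$ of $a$ if and only if $f$ has the Brelot property at $a$. In that case one can choose $K$, and a bounded psh function $\varphi$ near $K$, such that for **every** $\kappa>0$*
$$f=u_\kappa-\kappa\varphi\quad\text{on }K,$$
*where $u_\kappa$ is bounded and psh on a Euclidean neighborhood of $K$.*
3. *Let $K\subset\Omega$ be any compact set. If $f|_K$ is finite and continuous and the condition in (1) holds at each point of $K$, then $f|_K\in\mathcal S(K)$.*

By [EMW], part (2) applies to a bounded $f$ outside a pluripolar set. There it sharpens the representation theorem. It also recovers the theorem of [EKW] and identifies its exceptional set exactly. Part (3) answers Question 1 affirmatively.

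Our main result shows that the exceptional set cannot be removed.

**Theorem B.** *There exist a relatively closed pluripolar set $X$ in the unit bidisc, an $\mathcal F$-open set $\Omega\subset\mathbb C^2$ with $0\in X\cap\Omega$, and a bounded weakly $\mathcal F$-psh function $f$ on $\Omega$ such that:*

1. *$\Omega\setminus X$ is open, and $f$ is continuous and psh there;*
2. *$f(z)=-|z|^2$ on $X\cap\Omega$;*
3. *$f$ is not strongly $\mathcal F$-psh on any $\mathcal F$-open subset of $\Omega$ that meets $X$.*

Adding dummy variables shows that **weak and strong $\mathcal F$-plurisubharmonicity differ, even locally, in every dimension $n\ge2$.** By Theorem A(1), this $f$ is not upper semicontinuous on any $\mathcal F$-neighborhood of $0$. So on no fixed such neighborhood can the subtracted function in its representation be made arbitrarily small.

Question 2 has a much simpler negative answer.

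**Proposition C.** *The locally bounded psh function*
$$u(z,w)=\exp\Big(\sum_{k\ge1}2^{-k}\log|w-z/k|\Big)$$
*on $\mathbb C^2$ does not have the Brelot property at $0$.*

We do not settle the weak versus strong problem for $\mathcal F$-holomorphic functions.

### Facts used

**(F1)** If $N$ is an $\mathcal F$-neighborhood of $a$, there are an arbitrarily small ball $\mathbb B$ centered at $a$ and a psh function $\varphi$ near $\overline{\mathbb B}$ with
$$-1\le\varphi\le0,\qquad\varphi(a)>-1/4,\qquad\overline{\mathbb B}\cap\{\varphi>-1\}\subset N.$$
This is a normalization of the standard basis [Wi, §2]. We call $(\mathbb B,\varphi)$ a *chart* for $(a,N)$. For $1/4\le t<1$, the set $\overline{\mathbb B}\cap\{\varphi\ge-t\}$ is a compact $\mathcal F$-neighborhood of $a$.

**(F2)** Weakly $\mathcal F$-psh functions are $\mathcal F$-continuous and form a sheaf. They are stable under sums, finite maxima and decreasing limits. Bounded ones on open sets are psh. Strong implies weak. See [EFW, §2].

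**(F3)** Given a uniformly bounded family of weakly $\mathcal F$-psh functions $g$ on an $\mathcal F$-neighborhood of $a$, one has $g=u_g-v$ on a smaller $\mathcal F$-neighborhood, with $u_g,v$ bounded and psh on a ball about $a$. The neighborhood, the ball and $v$ do not depend on $g$ [EFW, Theorem 2.4].

**(F4)** Any union of $\mathcal F$-open sets equals a countable subunion up to a pluripolar set. Pluripolar sets have empty $\mathcal F$-interior. See [Wi].

**(F5)** A bounded finely continuous function on a finely open subset of $\mathbb C$ that is finely subharmonic off a polar set is finely subharmonic [F, Theorem 9.14].

## 2. Proofs of Theorem A and Proposition C

By Dini's lemma, $h\in\mathcal P(K)$ if and only if $h$ is upper semicontinuous and, for each continuous $g>h$ on $K$, there is a continuous psh $v$ near $K$ with $h<v<g$ on $K$. Hence $\mathcal P(K)$ is closed under uniform limits, and $\mathcal S(K)=\mathcal P(K)\cap C(K)$.

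The next lemma is a plurifine version of the localization principle for psh approximation (cf. [G]).

**Lemma 1.** *Let $h:K\to[-\infty,\infty)$ be upper semicontinuous on a compact set $K$. Suppose each $z_0\in K$ with $h(z_0)>-\infty$ has a compact $\mathcal F$-neighborhood $N$ with $h\in\mathcal P(K\cap N)$. Then $h\in\mathcal P(K)$.*

*Proof.* Let $g>h$ be continuous. Let $\mathcal V$ be the upward directed family of continuous psh functions near $K$ that are $<g$ on $K$, and put $\hat g=\sup\mathcal V$. By compactness, any upper semicontinuous function that is $<\hat g$ on $K$ lies strictly below some member of $\mathcal V$. So it suffices to prove $h\le\hat g$, and then apply this with $g-\delta$ in place of $g$.

Suppose $h\le\hat g$ fails. For small $\eta>0$, the upper semicontinuous function $h-\hat g+\eta|z|^2$ attains its maximum at a point $z_0$ where $m:=(h-\hat g)(z_0)>0$. With $\lambda(z)=2\eta\operatorname{Re}\langle z-z_0,z_0\rangle$, this gives
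$$h-m+\lambda+\eta|z-z_0|^2\le\hat g\quad\text{on }K.$$
Take a chart $(\mathbb B,\varphi)$ for $(z_0,N)$, of radius $\rho$, with $|\lambda|<m/2$ on $\overline{\mathbb B}$. Fix $0<\kappa<\min(\eta\rho^2,m)$. Choose $v\in\mathcal V$ with
$$v>h-m+\lambda+\eta|z-z_0|^2-\kappa/8\quad\text{on }K.$$
Put $K_0=K\cap\overline{\mathbb B}\cap\{\varphi\ge-3/4\}$. There is a continuous psh $h_1$ on a neighborhood $W$ of $K_0$ with $h_1>h$ on $K_0$ and
$$h_1<\min\{g,\ v+m-\lambda-\eta|z-z_0|^2+\kappa/8\}\quad\text{on }K\cap W.$$
By mollifying, choose a continuous psh $\varphi_1$ with $\varphi\le\varphi_1\le0$ and $K\cap\overline{\mathbb B}\cap\{\varphi_1\ge-3/4\}\subset W$. Set
$$Y=\mathbb B\cap\{\varphi_1>-3/4\},\qquad w=h_1-m+\lambda+\kappa(\varphi_1+1/2).$$
On $K\cap\overline Y$ we have $w<g$ and
$$w<v+\kappa/8-\eta|z-z_0|^2+\kappa(\varphi_1+1/2).$$
Thus $w<v$ on $K\cap\partial Y$. The function equal to $\max(v,w)$ in $Y$ and to $v$ elsewhere therefore belongs to $\mathcal V$. But $w(z_0)>h(z_0)-m=\hat g(z_0)$, a contradiction. ∎

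*Proof of Theorem A.* Necessity in (1) and (2) is clear. For sufficiency we use the gluing device of [F] and [EMW].

(1) Take a chart $(\mathbb B,\varphi)$ for an $\mathcal F$-neighborhood of $a$ on which $f$ is upper semicontinuous. Let $\mathbb B'$ be a smaller concentric ball and put $K=\overline{\mathbb B'}\cap\{\varphi\ge-1/2\}$.

Fix $\kappa>0$ and $z_0\in K$ with $f(z_0)>-\infty$, and let $c=f(z_0)-3\kappa/4$. On a small ball about $z_0$ we have $f<f(z_0)+\kappa/8$ wherever $\varphi>-1$. On this ball define
$$g=\max(f+\kappa\varphi,c)\ \text{ where }\varphi>-1,\qquad g=c\ \text{ where }\varphi<-7/8.$$
The definitions agree on the overlap, so $g$ is psh by (F2). It equals $f+\kappa\varphi$ on the $\mathcal F$-neighborhood $\{g>c\}$ of $z_0$. Mollifying $g$ and applying Lemma 1 gives $f+\kappa\varphi\in\mathcal P(K)$. Letting $\kappa\to0$ gives $f\in\mathcal P(K)$.

(2) We may now assume $f|_K$ is finite and continuous, so $f\in\mathcal S(K)$. Given $\kappa$, choose $v$ bounded, continuous and psh on a neighborhood $W$ of $K$, with $|v-f|<\kappa/16$ on $K$. On $W\cap\mathbb B'$ put
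$$u_\kappa=\max(f+\kappa\varphi,\ v-5\kappa/16)\ \text{ where }\varphi>-1/2,$$
and $u_\kappa=v-5\kappa/16$ where $\varphi<-3/8$. The definitions agree on the overlap, so $u_\kappa$ is bounded and psh. It equals $f+\kappa\varphi$ where $\varphi\ge-1/4$. Finally replace $K$ by $\overline{\mathbb B''}\cap\{\varphi\ge-1/4\}$, where $\mathbb B''$ is a still smaller concentric ball.

(3) Combine (1) with Lemma 1. ∎

*Proof of Proposition C.* Suppose $u$ is continuous on an $\mathcal F$-neighborhood $N$ of $0$, and take a chart $(\mathbb B,\varphi)$ for $(0,N)$. By the maximum principle, each line $w=z/k$ meets the compact set $\partial\mathbb B\cap\{\varphi\ge-1/4\}\subset N$. At these points $u=0$. They accumulate at a point $(z_0,0)$ of the same compact set, with $z_0\neq 0$. There $u=|z_0|\prod_k k^{-2^{-k}}>0$, a contradiction. ∎

## 3. Two lemmas for Theorem B

Write $p(z)=|z|^2$. The set $X$ will be the intersection of nested tubes $V_j$, and $f$ will be $-p+\sum b_j$. The function $b_j$ vanishes near $X$ and makes $b_j-p$ psh in one shell between consecutive tubes. To achieve this it needs logarithmic poles, which we cut out by a sublevel set of a function $e_j\le0$. The sum $p+e_j$ is psh, and $e_j$ itself is psh outside three shells. Hence the single psh function $3p+\sum e_j$ controls all the poles.

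Let $\mathbb D$ be the unit disc, let $\|\cdot\|$ denote the supremum norm, and put
$$\chi(w)=\max(1+\log|w|,0).$$

**Lemma 2 (building block).** *Let $0<\eta<1/100$, $S\ge100$ and $L\ge2S$. There are an integer $k\ge1$ and continuous functions $u:\overline{\mathbb D}\to[0,1]$ and $\alpha:\overline{\mathbb D}\to[0,S]$ with the following properties. The function $u$ is harmonic and $u(0)\le1/S$. Also $\alpha(0)=0$, and the mean of $\alpha$ on $\partial\mathbb D$ is at most $\eta$.*

*Moreover, let $V\subset\mathbb C^2$ be open and $w:V\to\mathbb D$ holomorphic. Let $\sigma=c+\gamma\log|x|\le0$ on $V$, with $x$ holomorphic, $c$ real and $\gamma>0$ rational. Then there are a continuous $D:V\to[0,\infty)$ and a function $\beta:V\to[0,\infty]$ such that:*

*(a) $\chi(w)-D$ is psh.*

*(b) $D\le5\eta+\alpha(w)$ where $\sigma\le-2S$.*

*(c) Put $G_1=\{\sigma>-\eta/4\}$ and $G_2=\{\sigma>-S/3,\ D<L\}$. Then $\beta$ is finite, continuous and psh on $G_1\cup G_2$, and*
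$$\beta\le5\eta\ \text{ on }G_1,\qquad\beta\le D+2|\sigma|u(w)+4\eta\ \text{ on }G_2.$$

*(d) $\beta-\chi(w^k)$ is psh on $G_2\cap\{\sigma<-1\}$.*

*Proof.* Put $\Lambda=2(L+2)/\eta$ and fix an integer $k\ge\Lambda/\eta$. Take a continuous function $\partial\mathbb D\to[0,1]$ with mean $(1-\eta)/S$ that equals $0$ or $1$ outside a set of normalized length at most $\eta/S$. Let $u_0$ be its Poisson integral, and set
$$u(w)=u_0(w^{k'}),\qquad t=1-\eta-Su.$$
Since $t(0)=0$, we can take $k'$ so large that
$$|t(w)|<\eta\quad\text{for }|w|\le e^{-1/k}.\tag{3.1}$$
Together with $t\le1-\eta$, this gives $t\le\chi+\eta$ on $\overline{\mathbb D}$. Define
$$\alpha=\min\{(\chi-1+Su)^+,\ 2L(1-u)\}.$$
Then $\alpha(0)=0$ and $0\le\alpha\le S$. On the circle, $\alpha$ vanishes where $u\in\{0,1\}$, so its mean is at most $\eta$.

Now let $V,w,\sigma$ be given. Choose $g$ holomorphic on $\mathbb D$ with $\log|g|=t$. For a large integer $N$ with $N\gamma\in\mathbb N$, put
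$$y=\sigma+1+\log|w|,\qquad r=\frac1N\log\left|e^{N(c+1)}w^Nx^{N\gamma}-g(w)^N\right|.$$
The two terms have moduli $e^{Ny}$ and $e^{Nt}$. So for $N$ large,
$$r\le\max(y,t)+\eta,\qquad\text{and}\qquad r\ge\max(y,t)-\eta\ \text{ if }|y-t|\ge\eta/4.\tag{3.2}$$
In particular $D_0:=\chi(w)+3\eta-r\ge\eta$. Define
$$D=\min\{D_0,\ 2L(1-u(w))\},\qquad\ell=\Lambda\log|w|+3\eta+\chi(w^k),$$
$$\beta=(\ell-r)^+\ \text{ if }|w|>e^{-\eta/2},\qquad\beta=0\ \text{ otherwise}.$$
Clearly $\beta\le D_0$. If $|w|\le e^{-\eta/2}$, then $\ell<-L$. Thus $\beta=(\ell-r)^+$ throughout $\{r>-L\}$, and $r$ is pluriharmonic there. Hence $\beta$ is finite, continuous and psh on
$$G=\{r>-L\}\cup\{|w|<e^{-\eta/2}\}.$$

(a) We have $\chi(w)-D=\max\{r-3\eta,\ \chi(w)-2L(1-u(w))\}$.

(b) If $\sigma\le-2S$, then $y\le t-1$. By (3.2), $D_0\le\chi(w)-1+Su(w)+5\eta$, which gives (b).

(c) Consider a point of $G_1$ with $|w|\ge e^{-\eta/2}$. There $y>1-3\eta/4\ge t+\eta/4$, so $r\ge1-2\eta$ and $D_0\le5\eta$. Thus $G_1\subset G$ and $\beta\le5\eta$ on $G_1$.

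Next consider a point of $G_2$. If $u(w)\le1/2$, then $D_0=D<L$, so $r>-L$ and $\beta\le D$. If $u(w)>1/2$, then $t<1-S/2$, and (3.1) gives $\log|w|>-\eta$. Hence $y\ge t+1$ and $r\ge y-\eta>-L$. It follows that
$$\beta\le D_0\le|\sigma|+4\eta\le2|\sigma|u(w)+4\eta.$$
So $G_2\subset\{r>-L\}$, and the stated bound holds.

(d) The function $\chi(w^k)$ is pluriharmonic off $\{|w|=e^{-1/k}\}$. At a point of $G_2\cap\{\sigma<-1\}$ in that set we have $y<0$ and $t<\eta$, so $r<2\eta\le\ell$. Near such a point, $\beta-\chi(w^k)=\Lambda\log|w|+3\eta-r$ is pluriharmonic. ∎

The next lemma writes $p$, along a suitable disc, as a sum of many small copies of $\chi$. The substitution $w=\zeta^n$ in its proof is the device used by Poletsky [P] and Bu–Schachermayer [BS].

**Lemma 3.** *Let $P:\mathbb C\to\mathbb C^2$ be a polynomial map of degree $\nu\ge1$ with $P(0)=0$. Let $d>0$, $m\in\mathbb N$ and $T=md$. Let $\mathcal A$ be a finite family of continuous functions on $\overline{\mathbb D}$ that vanish at $0$ and on $\partial\mathbb D$. There are positive powers $w_1,\dots,w_m$ of $\zeta$ and a polynomial $B^0$ with $B^0(0)=0$ such that, with $\theta=d\sum_i\chi(w_i)$:*

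*(a) $\|\sum_i g(w_i)\|\le2\|g\|$ for all $g\in\mathcal A$.*

*(b) Fix $M>0$, and put $B=B^0+M\zeta^n$ and $\Delta=P\circ B-P\circ B^0$. For all large $n$ there is a real harmonic polynomial $H$ with $H(0)=0$ such that, on $\overline{\mathbb D}$,*
$$\big||P\circ B|^2-\theta-H-|\Delta|^2\big|\le4\nu d,\qquad|\Delta|^2\le d\ \text{ where }\theta\le T/2.$$

*Proof.* Let $F$ be continuous on $\overline{\mathbb D}^2$ with $F(\zeta,0)=0$. We use two observations as $n\to\infty$.

(i) If $F$ is harmonic in its second variable, then $F(\zeta,\zeta^n)$ is uniformly within $o(1)$ of a harmonic polynomial vanishing at $0$. If $F=\rho(\zeta)w$, the polynomial can be taken holomorphic. To see this, approximate $F$ by linear combinations of the functions $\zeta^a\bar\zeta^bw^l$ with $l\ge1$ and their conjugates. Then note that $\zeta^a\bar\zeta^b\zeta^{nl}-\zeta^{a-b+nl}\to0$ uniformly.

(ii) If $E$ is continuous on $\overline{\mathbb D}$ and vanishes on the circle, then
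$$\limsup\|E(\zeta)+F(\zeta,\zeta^n)\|\le\max(\|E\|,\|F\|).$$
This holds because $F(\zeta,\zeta^n)\to0$ locally uniformly in $\mathbb D$.

Starting with $C_0=0$, we construct $w_i$ and polynomials $C_i$ with $C_i(0)=0$ such that
$$|P\circ C_i|^2=d\sum_{l\le i}\chi(w_l)+H_i+E_i+R_i\quad\text{on }\overline{\mathbb D}.$$
Here $H_i$ is a harmonic polynomial vanishing at $0$, and $E_i$ is continuous and vanishes on the circle. We require $\|E_i\|<3\nu d$ and $\|R_i\|<\nu d$, and also $\|\sum_{l\le i}g(w_l)\|<2\|g\|$ for nonzero $g\in\mathcal A$.

Given $x=C_i(\zeta)$, let $\rho(\zeta)>0$ be the unique number for which
$$Q(\zeta,w)=P(x+\rho(\zeta)w)-P(x)$$
has mean square $d$ on $|w|=1$. The function $\rho$ is continuous, and $|Q|^2\le\nu d$ by Cauchy–Schwarz. Let $I(\zeta,w)$ be the Poisson integral of $|Q(\zeta,\cdot)|^2$. Then
$$|P(x+\rho w)|^2-|P(x)|^2=d\chi(w)+\big[2\operatorname{Re}\langle Q,P(x)\rangle+I-d\big]+\big[|Q|^2-I+d-d\chi(w)\big].$$
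The first bracket is harmonic in $w$ and vanishes at $w=0$. The second vanishes for $w=0$ and for $|w|=1$, and its modulus is at most $2\nu d$.

Take $w_{i+1}=\zeta^n$, and let $C_{i+1}-C_i$ be a polynomial approximating $\rho(\zeta)\zeta^n$ as in (i). For large $n$, (i) and (ii) preserve all the strict inequalities. This completes the induction.

Put $B^0=C_m$. Then (a) holds. For (b), write
$$|P\circ B|^2=|P\circ B^0|^2+2\operatorname{Re}\langle\Delta,P\circ B^0\rangle+|\Delta|^2$$
and apply (i) to the middle term. Finally, $\{\theta\le T/2\}$ is a compact subset of $\mathbb D$, so $\Delta\to0$ uniformly on it. ∎

## 4. The set $X$

We construct a set in the spirit of Wermer [We], using compositions of Hénon maps.

**Constants.** Put
$$\varepsilon_j=2^{-j}/100,\qquad T_j=1/\varepsilon_j,\qquad\eta_j=\varepsilon_j^2.$$
Choose integers $0=c_0<c_1<\cdots$ and set
$$R_j=20c_{j+2}/c_{j+1},\qquad S_j=4R_j/\varepsilon_j^3.$$
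By choosing the $c_j$ recursively, we arrange for all $j\ge1$ that
$$10(c_j+1)/c_{j+1}<\varepsilon_j\eta_j/8,\qquad10c_{j+3}/c_{j+1}\ge S_j^3.\tag{4.1}$$

**The tubes.** Let $z=(x_0,x_1)$ and $V_0=\mathbb D^2$. We will choose polynomials $B_j^0$ vanishing at $0$ and integers $n_j>\max(1,\deg B_j^0)$. Given these, put
$$M_j=3+\|B_j^0\|_{\overline{\mathbb D}},\qquad B_j=B_j^0+M_j\zeta^{n_j},$$
$$N_j=n_1\cdots n_j,\qquad\delta_j=e^{-(c_j-c_{j-1})N_j},$$
$$x_{j+1}=\frac{B_j(x_j)-x_{j-1}}{\delta_j},\qquad V_j=\{z\in V_{j-1}:|x_{j+1}|<1\}.$$
Each pair $(x_j,x_{j+1})$ is a global polynomial coordinate system. Indeed $z=\Phi_j(x_j,x_{j+1})$, where $\Phi_0=\mathrm{id}$ and
$$\Phi_j(\zeta,\xi)=\Phi_{j-1}(B_j(\zeta)-\delta_j\xi,\ \zeta).$$
Let $P_j=\Phi_j(\cdot,0)$. At step $j$ the integer $n_j$ is chosen last, and $\delta_j\to0$ as $n_j\to\infty$. We can therefore require
$$N_j^{-1}\log(2M_j+1)\le2^{-j},\qquad\big|p-|P_j(x_j)|^2\big|\le\varepsilon_{j+1}/4\ \text{ on }V_j.\tag{4.2}$$

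Take $B_1^0=0$. For $j\ge2$, let $\nu=\deg P_{j-1}$ and choose $d>0$ with
$$m=T_j/d\in\mathbb N,\qquad4\nu d\le\varepsilon_j/2,\qquad2dS_j\le\varepsilon_j.$$
Take $k,u,\alpha$ from Lemma 2 with parameters $\eta_j$, $S_j$ and $L=1/d$. Let $\hat\alpha$ be the Poisson integral of $\alpha|_{\partial\mathbb D}$. Apply Lemma 3 to $P_{j-1}$ with
$$\mathcal A=\{\chi(w)-\chi(w^k),\ (\alpha-\hat\alpha)^+\}.$$
This defines $B_j^0$ and $w_1,\dots,w_m$. We regard functions of $\zeta$ as functions on $V_j$ through $\zeta=x_j$.

On $V_j$ we have $|x_{j-1}-B_j(x_j)|<\delta_j$. By (4.2) at step $j-1$, for large $n_j$ we get $\big|p-|P_{j-1}(B_j(x_j))|^2\big|\le\varepsilon_j/2$ on $V_j$. Take $n_j$ large enough for Lemma 3(b) as well. Put
$$A=H+|\Delta|^2,\qquad\theta'=d\sum_i\chi(w_i^k).$$
Then $A$ is psh, $A(0)=0$, and $|\theta-\theta'|\le2d$. Hence on $V_j$,
$$|p-\theta-A|\le\varepsilon_j,\qquad|p-H-\theta'|\le3\varepsilon_j\ \text{ where }\theta\le T_j/2.\tag{4.3}$$
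This completes step $j$. Put $X=\bigcap_jV_j$. It contains $0$.

**Growth estimates.** For $|\zeta|\ge1$ we have $3|\zeta|^{n_j}\le|B_j(\zeta)|\le2M_j|\zeta|^{n_j}$. By induction, on $V_0\setminus V_{j-1}$,
$$|x_j|\ge\max(1,|x_{j-1}|),\qquad2|x_j|^{n_j}\le|\delta_jx_{j+1}|\le(2M_j+1)|x_j|^{n_j}.$$
On $V_{j-1}$ we have $|\delta_jx_{j+1}|\le2M_j+1$. Consequently
$$V_j=V_0\cap\{|x_{j+1}|<1\},\qquad V_0\cap\overline{V_j}\subset V_{j-1},$$
and $X$ is closed in $V_0$.

Put $s_j=N_j^{-1}\log|x_{j+1}|-c_j$, with $N_0=1$. The estimates above and (4.2) give $s_j\ge s_{j-1}$ on $V_0\setminus V_{j-1}$, and
$$s_j\le\max(s_{j-1},-c_{j-1})+2^{-j}\quad\text{on }V_0.$$
So for $l\ge j$ we have $s_l\le1-c_j$ on $V_j$, and $s_l\ge-c_j$ on $V_0\setminus V_j$. By (4.1), the psh function
$$\sigma_j=10(s_{j+3}-1)/c_{j+1}$$
is $\le0$ on $V_0$ and satisfies
$$\begin{aligned}
\sigma_j&>-\varepsilon_j\eta_j/8&&\text{on }V_0\setminus V_j,&\qquad\sigma_j&\le-10&&\text{on }V_{j+1},\\
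\sigma_j&>-R_j&&\text{on }V_0\setminus V_{j+2},&\qquad\sigma_j&\le-S_j^3&&\text{on }V_{j+3}.
\end{aligned}\tag{4.4}$$

**Every complex line meets $X$ in a polar set.** Parametrize the line by $x_1$, or by $x_2$ if $x_1$ is constant on it. By the recursion, $x_{j+1}$ restricts to a nonconstant polynomial of degree at most $N_j$, whose leading coefficient has modulus at least $e^{(c_j-c_1)N_j}$. The set $\{|x_{j+1}|\le1\}$ in the line thus has logarithmic capacity at most $e^{-(c_j-c_1)}$, which tends to $0$.

Also, the functions $\max(s_j,-c_j)+2^{-j}$ decrease to a psh function on $V_0$ whose $-\infty$ set is $X$. So $X$ is pluripolar.

## 5. The function $f$

**Lemma 4.** *For every $j\ge2$ there are a continuous function $e_j:V_0\to(-\infty,0]$ and a continuous psh function $b_j\ge0$ on $O_j=\{e_j>-1\}$ such that:*

1. *$p+e_j$ is psh on $V_0$, and $e_j$ is psh near every point not in $V_j\setminus V_{j+3}$;*
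2. *$e_j(0)\ge-18\varepsilon_j$, and $e_j\ge-\varepsilon_j$ on $V_0\setminus V_j$;*
3. *$b_j\le30\varepsilon_j-e_j$, and $b_j=0$ on $O_j\cap V_{j+3}$;*
4. *$b_j-p$ is psh near every point of $O_j\cap(V_{j+1}\setminus V_{j+2})$.*

*Proof.* We drop the index $j$ from $\sigma_j$ and from the constants, and put $\kappa=\varepsilon/R$. Apply Lemma 2 on $V_j$ to $\sigma$ and each $w_i$, obtaining $D_i$ and $\beta_i$. Set
$$\mathcal D=d\sum D_i,\quad\mathcal B=d\sum\beta_i,\quad U=d\sum u(w_i),\quad W=d\sum\hat\alpha(w_i).$$
Then $\theta-\mathcal D$ is psh. The functions $U$ and $W$ are nonnegative and pluriharmonic, and
$$4U(0)/\kappa\le\varepsilon,\qquad W(0)\le\varepsilon,\qquad W\le TS.$$
Lemmas 2(b) and 3(a) give
$$\mathcal D\le5\eta T+W+2dS\le W+6\varepsilon\quad\text{where }\sigma\le-2S.\tag{5.1}$$

*Construction of $e_j$.* On $V_j$ put
$$e'=A+\theta-p-\varepsilon-\mathcal D+\varepsilon\sigma/S.$$
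Then $p+e'$ is psh, and (4.3) gives
$$-\mathcal D+\varepsilon\sigma/S-2\varepsilon\le e'\le-\mathcal D+\varepsilon\sigma/S.$$
By (5.1), $e'>-W-11\varepsilon$ where $-3S<\sigma<-2S$. So we may define
$$e''=\begin{cases}e'&\text{where }\sigma>-3S,\\ \max(e',-W-11\varepsilon)&\text{where }\sigma<-2S.\end{cases}$$
This function is finite, continuous and nonpositive, and $p+e''$ is psh. On $V_{j+3}$ we have $e'\le-\varepsilon S^2\le-TS-1$, so $e''=-W-11\varepsilon$ there.

Next consider the psh function
$$q=2\varepsilon(A-3)-4U/\kappa.$$
Since $p<2$, (4.3) gives
$$q\le-\varepsilon-2\theta/T-4U/\kappa,\qquad q(0)\ge-7\varepsilon.$$
Define
$$e_j=\max(e''+q,\ 8\sigma/\eta)\ \text{ on }V_j,\qquad e_j=8\sigma/\eta\ \text{ on }V_0\setminus V_j.$$
Then $e_j=8\sigma/\eta$ on the open set $\{\sigma>-\varepsilon\eta/8\}$, which contains $V_0\setminus V_j$ by (4.4). On $V_{j+3}$, $e_j$ is a maximum of two psh functions. Properties (1) and (2) follow.

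On $O_j\cap\{\sigma\le-\eta/8\}$ we must have $e_j=e''+q>-1$. Hence on this set
$$\theta<T/2,\qquad U<\kappa/4,\qquad\mathcal D\le-e_j<1\ \text{ if }\sigma>-3S.\tag{5.2}$$

*Construction of $b_j$.* Let $Y=O_j\cap V_j\cap\{\sigma>-S/3\}$. Since $L=1/d$, (5.2) shows that $Y$ lies in the set $G_1\cup G_2$ of Lemma 2 for every $i$. So $\mathcal B$ is continuous and psh on $Y$, and $\mathcal B-\theta'$ is psh on $Y\cap\{\sigma<-1\}$. Moreover, on $Y$,
$$\mathcal B\le5\varepsilon\ \text{ if }\sigma>-\eta/4,\qquad\mathcal B\le-e_j+\kappa|\sigma|/2+4\varepsilon\ \text{ if }\sigma\le-\eta/4.$$

By (4.3) and (5.2), $|p-H-\theta'|\le3\varepsilon$ on $Y\cap\{\sigma<-1\}$. Therefore the following definition on $Y$ is consistent:
$$\mu=\begin{cases}\varepsilon(\sigma+5)&\text{where }\sigma>-2,\\ \max\{\varepsilon(\sigma+5),\ p-H-\theta'\}&\text{where }\sigma<-1.\end{cases}$$
We have $-3\varepsilon\le\mu\le5\varepsilon$. Put
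$$b'=\mathcal B+\mu+\kappa\sigma+4\varepsilon.$$
This function is psh on $Y$. That is clear where $\sigma>-2$. Where $\sigma<-1$, it follows from
$$\mathcal B+\mu=(\mathcal B-\theta')+\max\{\theta'+\varepsilon(\sigma+5),\ p-H\}.$$
It has these further properties:

- Where $\sigma<-8$, we have $\mu=p-H-\theta'$, so $b'-p$ is psh.
- Where $\sigma>-R$, we have $b'>0$.
- Where $\sigma>-\eta/4$, we have $b'\le14\varepsilon$.
- Where $\sigma\le-\eta/4$, we have $b'\le-e_j-\kappa|\sigma|/2+13\varepsilon$. This is negative if $\sigma<-S/4$, because $\kappa S/8=1/(2\varepsilon^2)$.

The psh function $b''=30\varepsilon(1+4\sigma/\eta)$ exceeds $15\varepsilon$ where $\sigma>-\eta/8$, and it is nonpositive where $\sigma\le-\eta/4$. Hence
$$b_j=\begin{cases}b''&\text{on }O_j\cap\{\sigma>-\eta/8\},\\ \max(b',b'',0)&\text{on }Y,\\ 0&\text{on }O_j\cap\{\sigma<-S/4\}\end{cases}$$
is consistently defined on an open cover of $O_j$. It is nonnegative, continuous and psh, and it satisfies (3). It equals $b'$ where $-R<\sigma<-8$, so (4) follows from (4.4). ∎

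*Proof of Theorem B, except part (3).* A point lies in $V_j\setminus V_{j+3}$ for at most three indices $j$. By Lemma 4(1), each function $3p+\sum_{j=2}^Je_j$ is therefore psh. Put $e=\sum_{j\ge2}e_j$. Then $e(0)>-1$, and the decreasing limit $3p+e$ is psh. Thus $e$ is $\mathcal F$-continuous, and
$$\Omega=V_3\cap\{e>-1\}$$
is an $\mathcal F$-open neighborhood of $0$ contained in every $O_j$. Define
$$f=-p+\sum_{j\ge2}b_j\quad\text{on }\Omega.$$

By Lemma 4(3), $f$ is bounded and equals $-p$ on $X\cap\Omega$. Moreover
$$0\le\sum_{j>J}b_j\le\sum_{j>J}(30\varepsilon_j-e_j).$$
The right side is $\mathcal F$-continuous and tends to $0$ at each point of $\Omega$ as $J\to\infty$. Since the partial sums are continuous, $f$ is $\mathcal F$-continuous.

By Lemma 4(2) and (3), the series for $e$ and $f$ converge locally uniformly off $X$. Hence $\Omega\setminus X$ is open and $f$ is continuous there. Each point of $\Omega\setminus X$ lies in $V_{j+1}\setminus V_{j+2}$ for some $j\ge2$. Near that point
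$$f=(b_j-p)+\sum_{l\ne j}b_l$$
is psh. Since complex lines meet $X$ in polar sets, (F5) shows that $f$ is weakly $\mathcal F$-psh on $\Omega$. ∎

## 6. The function $f$ is not strongly $\mathcal F$-psh

A bounded continuous process $Z=(Z^1,Z^2)$ is a *conformal martingale* if all $Z^a$ and $Z^aZ^b$ are martingales. Filtrations are augmented in the usual way. Write $\langle Z\rangle$ for the continuous increasing process, starting at $0$, such that $|Z|^2-\langle Z\rangle$ is a martingale.

Suppose $Z$ takes values in a compact set $K$. If $v$ is continuous and psh near $K$, then $v(Z)$ is a submartingale, by mollification and Itô's formula. If $v$ is bounded and psh near $K$, then $v(Z)$ is a bounded decreasing limit of continuous submartingales. By Meyer's theorem [DM, VI.18], such a limit is almost surely right-continuous with left limits. It is also predictable. Its Doob–Meyer decomposition is
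$$v(Z)=v(Z_0)+M^v+A^v,$$
where $A^v$ is predictable, nondecreasing and integrable. The martingale $M^v$ is then predictable, and hence continuous.

Applying right-continuity to a chart function gives the following: *a conformal martingale starting at $z$ almost surely stays in any given $\mathcal F$-neighborhood of $z$ for a positive time.*

**Lemma 5.** *For every $x\in X$ there is a conformal martingale $Z$ with $Z_0=x$ that takes values in a compact subset of $X$ and is not almost surely constant.*

*Proof.* Take a ball $\mathbb B\Subset V_0$ with center $x$ and radius $\rho$. The properly embedded curve $\zeta\mapsto\Phi_j(\zeta,x_{j+1}(x))$ passes through $x$, and its part in $V_0$ lies in $V_j$.

Map planar Brownian motion onto this curve so that it starts at $x$. Change time so that its bracket is $t$, and stop it at its exit time $\tau_j$ from $\mathbb B$. Call the resulting conformal martingale $Z^{(j)}$. Since $\mathbb E\tau_j\le\rho^2$, we have $\mathbb E|Z^{(j)}_{2\rho^2}-x|^2\ge\rho^2/2$.

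The brackets are $1$-Lipschitz, so the laws are tight on the space of continuous paths. Let $Z$ be a subsequential limit in law. By boundedness, the martingale identities and the last inequality pass to the limit. The paths of $Z$ lie in $\bigcap_j(\overline{\mathbb B}\cap\overline{V_j})\subset X$. ∎

*Proof of Theorem B(3).* Suppose $f$ is the limit of a decreasing net $(g_\iota)$ of $\mathcal F$-cpsh functions on an $\mathcal F$-open neighborhood of some $x\in X\cap\Omega$.

**Step 1: reduction to a sequence.** After shrinking the neighborhood and passing to a tail of the net, the $g_\iota$ are uniformly bounded. For each $l$, the $\mathcal F$-open sets $\{g_\iota<f+1/l\}$ cover the neighborhood. By (F4) and directedness, some decreasing sequence $(g_k)$ from the net converges to $f$ outside a pluripolar set. Its limit is $\mathcal F$-continuous by (F2), so it equals $f$ everywhere.

**Step 2: stopping.** By (F3), $g_k=u_k-v$ on an $\mathcal F$-neighborhood $N$ of $x$, with $u_k,v$ bounded and psh on a fixed ball. Take a chart $(\mathbb B,\varphi)$ for $(x,N)$ with $\overline{\mathbb B}$ inside that ball. Stop the process of Lemma 5 at
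$$\tau=\inf\{t:Z_t\notin\mathbb B\ \text{ or }\ \varphi(Z_t)<-1/2\}.$$
By continuity, the stopped process stays in the compact set $\overline{\mathbb B}\cap\{\varphi\ge-1/2\}\subset N$. It is still not almost surely constant, because right-continuity of $\varphi(Z)$ excludes $Z_\tau=x$ on $\{\tau<\infty\}$. Call it $Z$ again. Then
$$g_k(Z)=g_k(x)+M^k+C^k,\qquad C^k=A^{u_k}-A^v,$$
where $M^k$ is a continuous martingale. Let $J_t$ be the sum of the jumps of $A^v$ up to time $t$. This process is predictable, integrable and independent of $k$. All jumps of $C^k+J$ are nonnegative.

**Step 3: the continuous part of $C^k$ is nondecreasing.** Drop the index $k$, and let $\rho$ be a bounded stopping time. We first show that almost surely $C$ is nondecreasing on some interval $[\rho,\rho+h)$ with $h>0$.

Disintegrate the law of the continuous martingale
$$(Z'_t,M'_t)=(Z_{\rho+t},\ M_{\rho+t}-M_\rho)$$
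with respect to $z=Z'_0$. The martingale conditions amount to countably many integral identities. So for almost every $z$, under the conditional law, the pair is a martingale and $Z'$ is conformal and starts at $z$. Also
$$C'=g(Z')-g(z)-M'$$
has right-continuous paths of locally finite variation.

Fix such a $z$, and choose a compact $\mathcal F$-neighborhood $K_z$ of $z$ with $g\in\mathcal S(K_z)$. Stop at the exit time from $K_z$, which is almost surely positive. The stopped process $g(Z')$ is a uniform limit of continuous submartingales. Thus the stopped $C'$ is a continuous submartingale of locally finite variation, and so it is nondecreasing. The event that $C'$ is nondecreasing on some initial interval is measurable, since it can be tested at rational times. Integrating over $z$ proves the assertion.

Let $C^c$ be the continuous part of $C$. For rationals $0\le a<b$ and $\delta>0$, apply the assertion to
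$$\rho=b\wedge\inf\{t>a:C^c_t<C^c_a-\delta\}.$$
On $\{\rho<b\}$, the process $C^c$ takes values below $C^c_\rho$ at times arbitrarily soon after $\rho$. So this event is null. Hence $C^c$ is nondecreasing.

**Step 4: contradiction.** By Steps 2 and 3, $C^k+J$ is nondecreasing. So $g_k(Z)+J$ is a submartingale for every $k$. Since $Z$ stays in $X\cap\Omega$, bounded convergence shows that
$$f(Z)+J=-|Z|^2+J$$
is a submartingale. Therefore $J-\langle Z\rangle$ is a predictable submartingale of finite variation. By uniqueness of the Doob–Meyer decomposition, it is nondecreasing. Its continuous part is $-\langle Z\rangle$, so $\langle Z\rangle=0$ and $Z$ is almost surely constant. This contradicts Step 2. ∎
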